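\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbb N}

\title{\textbf{THREE-CYCLES AND THE RANDOM SUBGROUPS OF THE INFINITE
SYMMETRIC GROUP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{ABSTRACT}}

We give a short proof of Vershik's classification of the ergodic
conjugation-invariant measures on the lattice of subgroups of the infinite
symmetric group $S_\N$, in the corrected form due to Thomas and Tucker-Drob.
One commutator replaces the theory of primitive and imprimitive groups, and
one compactness argument produces all the parameters of the measure. We also
determine which of these measures, and which of the corresponding adjoint
actions, are totally nonfree.

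\section{INTRODUCTION}

This paper contains an elementary proof of the main theorem of
A.~M.~Vershik's article \cite{V}. The theorem lists the ergodic
adjoint-invariant measures (AD-measures, or invariant random subgroups) of
the group $S_\N$ of finitely supported permutations of $\N$. They all arise
in the same way: one colors the points of $\N$ independently, and takes the
permutations that preserve the colors, fix the points of one special color,
and satisfy prescribed parity conditions. The list is closely connected with
the characters of $S_\N$ \cite{V,T}. It is also used in the study of
permutation stability \cite{LL} and of the random subgroups of
$SL_\infty(\mathbb F_q)$ \cite{AL}.

The statement in \cite{V} needs two corrections. First, it imposes the parity
conditions on each color separately, and so misses some measures. This is
known, and the complete list is given by S.~Thomas and R.~Tucker-Drob
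\cite{TT,T}. Second, it ends with the assertion that the adjoint action is
always totally nonfree. This can fail when two colors have the same
probability, and we replace it by a necessary and sufficient condition. All
the other assertions of the theorem are proved as they stand. Counterexamples
to the two exceptional ones are given in Section~3.4.

The closest earlier proofs are those of \cite{V} and \cite[Section~4]{T}. Both
begin with the group induced by a random subgroup $H$ on an orbit. They exclude
finite orbits and imprimitive actions, apply the Jordan--Wielandt theorem on
primitive groups, and then have to recover $H$ from the induced groups. The
distribution of the orbits comes from Kingman's theorem on random partitions.
The complete proof in \cite{T} needs, in addition, a canonical block system
for an imprimitive group, and a unique ergodicity argument to deal with the
parity conditions.

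Our proof has two steps, and uses none of these results.
\begin{itemize}
\item If $g\in H$ sends $a$ to $b\ne a$, then almost surely $H$ also contains
$(a\,c)g(a\,c)$ for infinitely many $c$. {\it The quotient of these two
elements is the cycle $(a\,b\,c)$.} Hence $H$ contains the alternating group
of each of its orbits.
\item For every such $H$, a random $S_n$-conjugate of $H$ has a distribution
close to a measure from the list, because sampling without replacement is
close to sampling with replacement. {\it The list is compact}, so it contains
every ergodic AD-measure.
\end{itemize}
The second section of the paper fixes the terminology and states the three
textbook facts from probability theory that we need. The third section
contains the theorem and its proof.

Several of the ideas have earlier sources. It is classical that two
permutations whose supports share exactly one point have a 3-cycle as their
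commutator (see \cite{DM}). Commutator arguments were carried over from normal
to random subgroups by F.~Bencs and L.~M.~T\'oth \cite{BT} and by T.~Zheng
\cite{Z}, although the general lemma \cite[Theorem~1.2]{Z} gives no
information for an action on a discrete set. Recurrence is applied to random
subgroups in \cite{GG}, and the form we use (infinitely many disjoint events
of equal probability are null) is applied to partitions in \cite{V,T}. The
second step follows Vershik's ergodic method \cite{V74}, with the passage to
ordered frequencies used by J.~Kingman \cite{Ki} and by Vershik and Kerov
\cite{VK}. What we add is the direct derivation of the 3-cycles, the treatment
of the parity conditions as one more compact parameter, and the criterion for
the adjoint action, which we have not seen elsewhere.

\section{DEFINITIONS. AD-MEASURES AND NONFREE ACTIONS}

\subsection{THE SPACE OF SUBGROUPS, STABILIZERS, AND NORMALIZERS}

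For a countable group $G$, the set $L(G)$ of its subgroups is a closed subset
of the compact space $\{0,1\}^G$. The {\it adjoint action} of $G$ on $L(G)$ is
the action by conjugation. An {\it AD-measure} is a Borel probability measure
on $L(G)$ invariant under this action. It is {\it ergodic} if every invariant
Borel set has measure $0$ or $1$. The stabilizer of $H\in L(G)$ is its
normalizer $N(H)$.

\begin{definition}[\cite{V}]
A measure-preserving action of $G$ is totally nonfree (TNF) if the map
$z\mapsto G_z$, which sends a point to its stabilizer, is injective on a set
of full measure. An AD-measure is a TNF measure if $N(H)=H$ almost everywhere,
and an RTNF measure if $N(N(H))=N(H)$ almost everywhere.
\end{definition}

The TNF measures are exactly the distributions of the stabilizers of TNF
actions. Indeed, if $z\mapsto G_z$ is injective on a set of full measure,
which we may take to be invariant, then on this set $g\in N(G_z)$ implies
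$G_{gz}=G_z$ and so $gz=z$. Conversely, for a TNF measure the stabilizer map
of the adjoint action is the identity almost everywhere.

In \cite{V}, the RTNF property of $\nu$ is treated as equivalent to the TNF
property of the adjoint action on $(L(G),\nu)$. The first is in fact weaker,
so we decide the two separately.

\subsection{AVERAGES OVER THE FINITE SYMMETRIC GROUPS}

From now on $\N=\{1,2,\dots\}$ and $G=S_\N=\bigcup_n S_n$, where $S_n$ is the
symmetric group of $[n]=\{1,\dots,n\}$. Permutations are composed from right
to left. A {\it cylinder} is a set of the form
$$C=\{H\in L(G): H\cap S_k=K\},\qquad K\le S_k.$$
There are countably many cylinders, and a probability measure on $L(G)$ is
determined by its values on them.

We use the following facts (see \cite{Ka}).

\smallskip
{\it The law of large numbers.} In a sequence of independent identically
distributed discrete random variables, the frequency of each value is almost
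surely equal to its probability.

{\it The Hewitt--Savage law.} For such a sequence, every event invariant under
finite permutations of the terms has probability $0$ or $1$.

{\it The reverse martingale theorem.} If $f$ is integrable and
$\sigma$-fields $\mathfrak A_n$ decrease to $\mathfrak A$, then
$\mathbb E(f\mid\mathfrak A_n)\to\mathbb E(f\mid\mathfrak A)$ almost
everywhere.

\smallskip
For an AD-measure $\nu$, averaging over $S_n$ is the conditional expectation
with respect to the $S_n$-invariant Borel sets. So if $\nu$ is ergodic, the
last fact shows that, for $\nu$-almost every $H$ and all cylinders $C$,
\begin{equation}\label{erg}
M_n(H,C):=\frac1{n!}\,\#\{s\in S_n: s^{-1}Hs\in C\}\longrightarrow\nu(C).
\end{equation}

\section{THE ERGODIC AD-MEASURES OF THE INFINITE SYMMETRIC GROUP}

\subsection{COLORINGS AND YOUNG SUBGROUPS WITH PARITY CONDITIONS}

For $B\subset\N$, let $S^+(B)$ be the group of finitely supported permutations
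of $B$, and $S^-(B)$ its alternating subgroup. For $I\subset\N$, let
$V_I\cong\bigoplus_I\mathbb Z/2$ be the group of finite subsets of $I$ under
symmetric difference, and put $V=V_\N$.

A {\it coloring} is a sequence $x\in\{0,1,2,\dots\}^\N$. Its {\it blocks} are
the sets $B_i=\{n:x_n=i\}$, some of which may be empty. The group $G$ acts on
colorings by $(sx)_n=x_{s^{-1}(n)}$. The Young subgroup
$Y(x)=\bigoplus_{i\ge1}S^+(B_i)$ fixes $B_0$ pointwise. It carries the parity
homomorphism
$$\sigma_x:Y(x)\to V,\qquad \sigma_x(g)=\{i\ge1: g|_{B_i}\text{ is odd}\},$$
whose kernel is $\bigoplus_{i\ge1}S^-(B_i)$.

\begin{definition}[\cite{TT,T}]
For a coloring $x$ and a subgroup $A\le V$, put $Y(x,A)=\sigma_x^{-1}(A)$.
\end{definition}

The signed Young subgroups of \cite{V} are the case $A=V_{I^+}$, where $I^+$
is the set of colors of the positive blocks. Three properties follow directly
from the definition.

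\begin{enumerate}
\item[(Y1)] $sY(x,A)s^{-1}=Y(sx,A)$ for all $s\in G$.

\item[(Y2)] $Y(x,A)\cap S_k=Y(w,A)$, where the word $w=(x_1,\dots,x_k)$ is
regarded as a coloring by appending zeros. A letter that occurs only once in
$w$ may be replaced by $0$ without changing $Y(w,A)$.

\item[(Y3)] Suppose that $H\le G$ contains $S^-(B)$ for each of its orbits
$B$, and that $x$ is obtained by giving the orbits distinct positive colors.
Then $\ker\sigma_x\le H\le Y(x)$, and therefore $H=Y(x,A)$ with
$A=\sigma_x(H)$.
\end{enumerate}

\subsection{STATEMENT OF THE THEOREM}

Let $\Delta$ be the set of sequences $\alpha=(\alpha_i)_{i\ge1}$ with
$$\alpha_1\ge\alpha_2\ge\dots\ge0,\qquad\sum_{i\ge1}\alpha_i\le1.$$
It is compact in the topology of coordinatewise convergence. Put
$\alpha_0=1-\sum_{i\ge1}\alpha_i$. Let $\mu_\alpha$ be the Bernoulli measure
on colorings under which the $x_n$ are independent and take the value $i\ge0$
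with probability $\alpha_i$.

\begin{definition}
For $\alpha\in\Delta$ and $A\in L(V)$, the measure $\nu_{\alpha,A}$ on $L(G)$
is the image of $\mu_\alpha$ under the map $x\mapsto Y(x,A)$.
\end{definition}

This map is continuous by (Y2). Put
$$J=\{i\ge0:\alpha_i>0\},\qquad I=J\setminus\{0\}.$$
Almost surely only the colors from $J$ occur, so replacing $A$ by $A\cap V_I$
does not change the measure. Let $P_\alpha$ be the group of all permutations
$\pi$ of $J$ such that $\alpha_{\pi(i)}=\alpha_i$ for all $i\in J$. Those that
preserve $I$ act on $V_I$.

\begin{theorem}
{\rm 1.} The ergodic AD-measures on $L(S_\N)$ are exactly the measures
$\nu_{\alpha,A}$ with $\alpha\in\Delta$ and $A\le V_I$.

{\rm 2.} Each of these measures is RTNF. It is a TNF measure if and only if
$\alpha_0=0$ and $A=V_I$.

{\rm 3.} The adjoint action on $(L(S_\N),\nu_{\alpha,A})$ is TNF if and only
if every $\pi\in P_\alpha$ satisfies $\pi(I)=I$ and $\pi(A)=A$. In particular,
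it is TNF if the numbers $\alpha_i$, $i\in J$, are distinct.
\end{theorem}

\subsection{PROOFS}

\noindent{\bf 1. The list of measures.}
The measure $\mu_\alpha$ is $G$-invariant, and it is ergodic by the
Hewitt--Savage law. By (Y1), its image $\nu_{\alpha,A}$ is an ergodic
AD-measure. Conversely, let $\nu$ be any ergodic AD-measure.

\medskip
a) We first find the 3-cycles.

\begin{lemma}\label{alt}
For $\nu$-almost every $H$, we have $S^-(B)\le H$ for every orbit $B$ of $H$.
\end{lemma}

\begin{proof}
Fix $n$, a permutation $g\in S_n$, and a point $a$ moved by $g$. For $c>n$ put
$t_c=(a\,c)$ and $g_c=t_cgt_c$, and consider the closed set
$$E=\{H: g\in H,\ g_c\notin H\text{ for all }c>n\}.$$
If $c,d>n$ are distinct, then $g_d$ fixes $a$ and $c$, so it commutes with
$t_c$. Hence every subgroup in $t_cEt_c$ contains $g_c$ and no other $g_d$.
The sets $t_cEt_c$, $c>n$, are therefore disjoint. They all have measure
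$\nu(E)$, so $\nu(E)=0$.

Let $H$ lie outside these countably many null sets $E$. Let $a\ne b$ be points
of one orbit of $H$, and choose $g\in H$ with $g(a)=b$. Since $g\in S_n$ for
all large $n$, there are infinitely many $c$, fixed by $g$, with $g_c\in H$.
For each of them $H$ contains
$$g\,g_c^{-1}=(gt_cg^{-1})\,t_c=(b\,c)(a\,c)=(a\,b\,c).$$

Now let $d$ be any third point of the same orbit. Choose $c\ne d$ with
$(a\,b\,c)\in H$. Then $c$ and $d$ lie in one orbit, so by the preceding
paragraph $h=(c\,d\,e)\in H$ for some $e\notin\{a,b\}$. Thus $H$ contains
$h(a\,b\,c)h^{-1}=(a\,b\,d)$. So $H$ contains all 3-cycles on the orbit, and
these generate its alternating group.
\end{proof}

b) Next we check that our measures depend continuously on their parameters.

\begin{lemma}\label{cont}
For every cylinder $C$, the function $(\alpha,A)\mapsto\nu_{\alpha,A}(C)$ is
continuous on the compact space $\Delta\times L(V)$.
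\end{lemma}

\begin{proof}
Let $C=\{H:H\cap S_k=K\}$. By (Y2),
$\nu_{\alpha,A}(C)=\operatorname{Prob}\{Y(w,A)=K\}$, where $w$ is a word of
$k$ independent letters with distribution $(\alpha_i)_{i\ge0}$. Fix $m\ge1$,
and obtain $w'$ from $w$ by replacing all letters greater than $m$ by $0$. The
letters of $w'$ are independent and take the values $0,1,\dots,m$ with
probabilities $1-\alpha_1-\dots-\alpha_m,\ \alpha_1,\dots,\alpha_m$. So
$\operatorname{Prob}\{Y(w',A)=K\}$ is a polynomial in
$\alpha_1,\dots,\alpha_m$ whose coefficients depend only on the intersection
of $A$ with the finite group $V_{[m]}$. It is therefore continuous in
$(\alpha,A)$.

By (Y2), $Y(w,A)=Y(w',A)$ unless some letter greater than $m$ is repeated in
$w$. Since $\alpha_i\le1/i$, the probability of such a repetition is at most
$$\binom k2\sum_{i>m}\alpha_i^2\le\frac{k^2}{m}.$$
Hence $\nu_{\alpha,A}(C)$ is a uniform limit of continuous functions.
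\end{proof}

c) Fix {\it one} subgroup $H$ that satisfies both \eqref{erg} and the
conclusion of Lemma~\ref{alt}. For each $n$, give all the orbits of $H$,
including the one-point orbits, the colors $1,2,\dots$ in nonincreasing order
of the sizes of their intersections with $[n]$, breaking ties arbitrarily.
Call this coloring $x^{(n)}$, and let $\alpha_i^{(n)}$ be the proportion of
the points of $[n]$ that have color $i$. Then $\alpha^{(n)}\in\Delta$, and by
(Y3) we have $H=Y(x^{(n)},A^{(n)})$ for some $A^{(n)}\le V$.

Let $C=\{H':H'\cap S_k=K\}$ and $n\ge k$. By (Y1) and (Y2), $M_n(H,C)$ is the
probability that $Y(w,A^{(n)})=K$, where $w$ lists the colors of
$s(1),\dots,s(k)$ for a uniformly random $s\in S_n$. These are $k$ points
drawn from $[n]$ without replacement. If we draw them with replacement, the
same event has probability $\nu_{\alpha^{(n)},A^{(n)}}(C)$. The first way of
drawing is the second one conditioned on the points being distinct, and this
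condition fails with probability at most $k^2/n$. Hence
$$\bigl|M_n(H,C)-\nu_{\alpha^{(n)},A^{(n)}}(C)\bigr|\le k^2/n.$$

By compactness, a subsequence of $(\alpha^{(n)},A^{(n)})$ converges to some
$(\alpha,A)$. Passing to the limit by \eqref{erg} and Lemma~\ref{cont}, we get
$\nu(C)=\nu_{\alpha,A}(C)$ for every cylinder $C$. Thus
$\nu=\nu_{\alpha,A}=\nu_{\alpha,A\cap V_I}$, and the classification is proved.

\bigskip
\noindent{\bf 2. Normalizers.}
Let $X_\alpha$ be the set of colorings in which each block $B_i$, $i\ge0$, has
density $\alpha_i$, and is empty if $\alpha_i=0$. By the law of large numbers,
$\mu_\alpha(X_\alpha)=1$. Let $x\in X_\alpha$, $A\le V_I$, and $H=Y(x,A)$. The
group $H$ fixes $B_0$ pointwise, and its other orbits are the infinite sets
$B_i$, $i\in I$. The stabilizer of $x$ is $G_x=\bigoplus_{i\in J}S^+(B_i)$,
and its orbits are the infinite sets $B_i$, $i\in J$.

An element of $G$ that normalizes a subgroup permutes its orbits. Having
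finite support, it preserves each infinite orbit. Hence $N(H)\le G_x$ and
$N(G_x)=G_x$. Also $G_x\le N(H)$ by (Y1). Therefore
\begin{equation}\label{norm}
N(H)=G_x=N(N(H)),
\end{equation}
and $\nu_{\alpha,A}$ is RTNF. Further, $H\le Y(x)\le G_x$. The first inclusion
is an equality if and only if $A=V_I$, because $\sigma_x$ maps $Y(x)$ onto
$V_I$. The second is an equality if and only if $\alpha_0=0$. This proves
part~2.

\bigskip
\noindent{\bf 3. The adjoint action.}
We must decide when $H\mapsto N(H)$ is injective on a set of full measure. For
$\pi\in P_\alpha$, the recoloring $x\mapsto\pi\circ x$ preserves $X_\alpha$
and $\mu_\alpha$. Two colorings $x,x'\in X_\alpha$ have the same stabilizer
exactly when they define the same partition of $\N$. Comparing the densities
of the blocks and using \eqref{norm}, we get
\begin{equation}\label{sameN}
N(Y(x',A))=N(Y(x,A))\iff x'=\pi\circ x\text{ for some }\pi\in P_\alpha.
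\end{equation}
If $\pi(I)\ne I$, then $\pi$ moves the color $0$, and the groups
$Y(\pi\circ x,A)$ and $Y(x,A)$ have different sets of fixed points. If
$\pi(I)=I$, then $Y(\pi\circ x,A)=Y(x,\pi^{-1}(A))$. Since $\sigma_x$ is onto
$V_I$, it follows that
\begin{equation}\label{sameH}
Y(\pi\circ x,A)=Y(x,A)\iff\pi(I)=I\text{ and }\pi(A)=A.
\end{equation}

Suppose that every $\pi\in P_\alpha$ preserves $I$ and $A$. By \eqref{sameN}
and \eqref{sameH}, $N$ is injective on $\{Y(x,A):x\in X_\alpha\}$. This set is
measurable, being a continuous image of a Borel set, and it has full measure.

Suppose that some $\pi\in P_\alpha$ does not, and let $Z\subset L(G)$ be any
set of full measure. For almost every $x$, both $Y(x,A)$ and $Y(\pi\circ x,A)$
belong to $Z$. They are distinct and have the same normalizer, so $N$ is not
injective on $Z$. The theorem is proved. \qed

\begin{corollary}
The set of ergodic AD-measures on $L(S_\N)$ is weakly compact.
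\end{corollary}

By part~1 and Lemma~\ref{cont}, it is a continuous image of
$\Delta\times L(V)$.

\subsection{REMARKS ON THE ORIGINAL STATEMENT}

\noindent\textbf{1. Signed Young subgroups.}
The measures of \cite{V} are indexed by two-sided sequences of weights.
Positive indices correspond to symmetric groups, negative indices to
alternating groups, and the index $0$ to fixed points. Merge the nonzero
weights with nonzero indices into one nonincreasing sequence $\alpha$, padded
with zeros if it is finite, and let $I^+\subset I$ be the set of places taken
by the weights with positive indices. The measure of \cite{V} is then
$\nu_{\alpha,A}$ with $A=V_{I^+}$. By our theorem it is an ergodic AD-measure
and is RTNF. It is a TNF measure exactly when $\alpha_0=0$ and $I^+=I$, that
is, when all weights with nonpositive indices vanish. These are the assertions
of \cite[Theorem~1]{V}, apart from the two discussed next.

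\medskip
\noindent\textbf{2. Signed Young subgroups are not enough} \cite{TT,T}.
Take $\alpha_1=\alpha_2=1/2$ and $A=\{\emptyset,\{1,2\}\}$. The random
subgroup consists of the even permutations in $S^+(B_1)\times S^+(B_2)$.
Unlike a signed Young subgroup, it is not the product of the groups that it
induces on its orbits.

\medskip
\noindent\textbf{3. The adjoint action need not be TNF.}
Take the same $\alpha$ and $A=V_{\{1\}}$; this measure belongs to the list of
\cite{V}. Exchanging the two colors preserves the measure and turns
$S^+(B_1)\times S^-(B_2)$ into $S^-(B_1)\times S^+(B_2)$. (This symmetry is
noted in \cite[Section~1]{T}, where it shows that $A$ is not determined by the
measure.) Both groups have the normalizer $S^+(B_1)\times S^+(B_2)$. So the
stabilizer map of the adjoint action is two-to-one, although the measure is
RTNF. What holds in all cases, by \eqref{norm}, is that the action becomes TNF
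once subgroups with the same normalizer are identified.

\end{document}
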